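\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rop}{R^{\mathrm{op}}}
\newcommand{\size}[1]{\lvert #1 \rvert}

\begin{document}

\title[A Short Proof of the Extension Theorem]{A Short Proof of the
  Extension Theorem\\ for Bi-Invariant Weights over\\
  Finite Principal Ideal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A weight on a finite ring has the \emph{Extension Property} if all
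  weight-preserving isomorphisms between linear codes are induced by
  weight-preserving monomial transformations.  Greferath, Honold,
  Mc~Fadden, Wood, and Zumbr\"agel showed that a bi-invariant weight
  on a finite principal ideal ring has this property exactly when
  certain sums involving the M\"obius function are nonzero.

  We derive both directions of their theorem from one elementary
  character sum.  It yields a sufficient condition on left ideals and,
  through an explicit pair of codes, the same condition on right
  ideals as a necessary one.  Passing to the opposite ring then
  completes the proof.  No determinant and no earlier extension
  theorem is used, and the argument applies to all finite Frobenius
  rings.

  \bigskip

  \noindent {\sc Key Words:} extension theorem, bi-invariant weight,
  principal ideal ring, generating character, M\"obius function.

  \medskip

  \noindent $2020$ Mathematics Subject Classification: Primary 94B05;
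  Secondary 16L60.
\end{abstract}

\maketitle


\section{Introduction}

Fix a finite ring $R$ and a weight $w$ on $R$, and suppose that $w$ is
\emph{bi-invariant}, i.e., unchanged under multiplication by units on
either side.  Permuting the coordinates of $R^n$ and scaling them by
units then preserves weights.  The extension problem asks whether
these \emph{monomial transformations} account for all
weight-preserving isomorphisms between linear codes in $R^n$.

For the Hamming weight on a finite field the answer is yes, by a
theorem of MacWilliams~\cite{macw62}.  Ward and Wood~\cite{wardwood96}
reproved this with characters, and Wood~\cite{wood99} carried their
method over to finite Frobenius rings.  The homogeneous weight on such
rings was treated by Greferath and Schmidt~\cite{grefschm00}.

Greferath, Honold, Mc~Fadden, Wood, and
Zumbr\"agel~\cite[Theorem~4.4]{ghmwz14} settled the problem for all
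bi-invariant weights on finite principal ideal rings; their result is
Theorem~\ref{maintheorem} below.  Building on the Extension Theorem
for the Hamming weight, they reduce the question to the invertibility
of the matrix $(w(rs))$ indexed by the nonzero principal ideals.  They
then compute its determinant by enlarging the matrix and bringing it
into triangular form, using annihilator duality and an induction with
the M\"obius function.

Two later developments are close to the present paper.  Gnilke,
Greferath, Honold, Wood, and Zumbr\"agel~\cite{gghwz19} expressed the
condition of~\cite{ghmwz14} through character sums and proved that it
is sufficient over any Frobenius bimodule.  They take a Fourier
transform, solve a convolution equation in the semigroup ring by
recursion, and appeal to the Extension Theorem for the homogeneous
weight.  Dyshko~\cite{dyshko19} and Dyshko and
Wood~\cite{dyshkowood22} took the Fourier transform of the isometry
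equation itself, and obtained for arbitrary weights a criterion in
terms of matrices of Fourier coefficients. \medskip

Our aim is a short proof of both directions of the theorem.  It is
based on the sums
\[ S(I) \;=\; \sum_{x\in I} w(x)\,\chi(x) \]
of~\cite{gghwz19}, where $\chi$ is a generating character, but we let
$I$ be an ideal on either side.  If $S$ vanishes on no nonzero
\emph{left} ideal, then the coordinates of two isometric codes can be
paired off one at a time.  If $S$ vanishes on a nonzero \emph{right}
ideal, then the M\"obius function provides an isometry that does not
extend.  The two statements concern different sides, yet no
computation is needed to reconcile them: together with the same two
statements for the opposite ring they form a closed cycle of
implications.

The proof therefore needs no matrices, no Fourier inversion, no
semigroup ring, and no previously known extension theorem.  Apart from
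basic properties of characters of finite abelian groups, we quote only
Facts~\ref{fact:frob} and~\ref{fact:bass}.  Neither mentions weights
or codes, and both belong to the background of~\cite{ghmwz14} as well.

Several ingredients have earlier sources.  Selecting an extremal
coordinate functional, matching it, and cancelling it is the scheme
of~\cite{wardwood96, wood99}.  Proposition~\ref{prop:suff} should be
seen as the method of~\cite{dyshko19, dyshkowood22} in the case of
maximal symmetry, where a single Fourier coefficient does the work.
Building two codes from the positive and negative parts of an integer
relation is done in~\cite{wood08} and
\cite[Proposition~3.2]{ghmwz14}, and the multiplicities
in~\cite{wood08} are the M\"obius values of a subspace lattice.  Our
contribution is the observation that one lemma gives both the pairing
of coordinates and an explicit integer relation, and that symmetry
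then finishes the proof. \medskip

The paper is arranged as follows.  Section~\ref{sec:prelims} fixes
terminology.  Section~\ref{sec:sums} states the lemma and deduces the
cycle of implications.  Section~\ref{sec:main} contains the Main
Result, its extension to Frobenius rings, and two examples.  The lemma
is proved in Section~\ref{sec:proof}.


\section{Notation and Background}\label{sec:prelims}

Throughout, $R$ is a finite ring with identity, not necessarily
commutative, $U$ is its group of units, and $\Rop$ is the opposite
ring.  Modules are finite and unital.  A \emph{character} of a finite
abelian group $G$ is a homomorphism $G\to\C^\times$.  Recall that $G$
has $\size{G}$ characters, that the values of a nontrivial character
sum to zero, and that every character of a subgroup extends to $G$.

\subsection*{Frobenius Rings}

A character $\chi$ of $(R,+)$ is \emph{generating} if it is nontrivial
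on every nonzero left ideal and on every nonzero right ideal.

\begin{fact}[{\cite{honold01}, \cite[Sections~3 and~4]{wood99}}]%
\label{fact:frob}
  For a finite ring $R$ the following are equivalent: $R$ has a
  generating character; $\soc({}_RR)$ is a principal left ideal;
  $\soc(R_R)$ is a principal right ideal.
\end{fact}

These are the finite \emph{Frobenius} rings.  Whenever $R$ is
Frobenius we fix a generating character $\chi$.  It is also a
generating character of $\Rop$, and we use it for both rings.

\subsection*{Principal Ideal Rings}

We call $R$ a \emph{principal ideal ring} if all its left ideals and
all its right ideals are principal.  Such a ring is Frobenius by
Fact~\ref{fact:frob}.  Over any finite ring, the generators of a
principal ideal, or of a cyclic module, are described by a result that
goes back to Bass.

\begin{fact}[{\cite[Proposition~5.1]{wood99}}]\label{fact:bass}
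  If elements $x,y$ of a right $R$-module satisfy $xR=yR$, then $y=xu$
  for some $u\in U$.
\end{fact}

\subsection*{M\"obius Function}

Let $\mu$ be the M\"obius function of the lattice of all right ideals
of $R$.  We need only the integers $\mu(0,J)$, which are determined by
\begin{equation}\label{eq:mu}
  \mu(0,0)=1 \:, \qquad \sum_{J\le I}\mu(0,J)=0
  \quad\text{for all right ideals $I\ne0$} \:.
\end{equation}
If $R$ is Frobenius, then every right ideal $J$ satisfies
\begin{equation}\label{eq:mu-chi}
  \mu(0,J) \;=\; \sum_{x\,:\,xR=J}\chi(x) \:.
\end{equation}
Indeed, the right side is $1$ for $J=0$, and its sum over all $J\le I$
is $\sum_{x\in I}\chi(x)$, which is $0$ for $I\ne 0$.  This formula is
from~\cite{honold01}; see also \cite[Section~3]{gghwz19}.

\subsection*{Weights and Code Isometries}

A \emph{weight} is a function $w:R\to\C$, and for $x\in R^n$ we put
$w(x)=\sum_i w(x_i)$.  It is \emph{right-invariant} if $w(xu)=w(x)$
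for all $x\in R$ and $u\in U$, \emph{left-invariant} if always
$w(ux)=w(x)$, and \emph{bi-invariant} if it is both.

A \emph{linear code} is a submodule $C\le{}_RR^n$, and a
\emph{$w$-isometry} is a linear map $\varphi:C\to R^n$ such that
$w(\varphi(x))=w(x)$ on $C$.  A \emph{monomial transformation} of
$R^n$ is a map
\[ (x_1,\dots,x_n) \;\mapsto\; (x_{\pi(1)}u_1,\dots,x_{\pi(n)}u_n) \]
with $\pi$ a permutation and $u_1,\dots,u_n\in U$; it preserves every
right-invariant weight.  Such a weight $w$ has the \emph{Extension
  Property} over $R$ if, for all $n$ and all $C\le{}_RR^n$, each
injective $w$-isometry $C\to R^n$ agrees on $C$ with a monomial
transformation.

\subsection*{Character Sums}

Let $R$ be Frobenius and let $w$ be a weight.  For a left or right
ideal $I$ we write
\[ S(I) \;:=\; \sum_{x\in I} w(x)\,\chi(x) \:. \]
This number is the same whether $I$ is viewed in $R$ or in $\Rop$.

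If $v$ is any right-invariant weight, then $v(x)$ depends only on $xR$
by Fact~\ref{fact:bass}.  Grouping the elements $x$ of a right ideal
$I$ according to $xR$, we obtain from~\eqref{eq:mu-chi}, as
in~\cite{gghwz19},
\begin{equation}\label{eq:translate}
  \sum_{x\in I} v(x)\,\chi(x) \;=\; \sum_{dR\le I} v(d)\,\mu(0,dR) \:.
\end{equation}
The last sum has one term for each principal right ideal in $I$, the
zero ideal included.


\section{Character Sums and the Extension Theorem}\label{sec:sums}

In this section $R$ is a finite Frobenius ring.  Both sufficiency and
necessity come from the next lemma, whose proof is given in
Section~\ref{sec:proof}.

\begin{lemma}\label{lem:key}
  Let $w$ be a right-invariant weight, let $M$ be a left $R$-module,
  and let $f,g:M\to R$ be linear maps.
  \begin{enumerate}[\upshape(a)]
  \item If $\ker g\not\subseteq\ker f$, then
    \[ \sum_{x\in M} w(g(x))\,\chi(f(x)) \;=\; 0 \:. \]
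  \item If $\ker g=\ker f$, then there is $u\in U$ with $g(x)=f(x)u$
    for all $x\in M$, and
    \[ \sum_{x\in M} w(g(x))\,\chi(f(x)) \;=\;
       \size{\ker f}\; S(f(M)) \:. \]
  \end{enumerate}
\end{lemma}

\begin{prop}\label{prop:suff}
  Let $w$ be a right-invariant weight.  If $S(I)\ne0$ for all nonzero
  left ideals $I$, then $w$ has the Extension Property.
\end{prop}

\begin{proof}
  Let $\varphi:C\to R^n$ be a $w$-isometry.  The linear maps
  $f_i,g_i:C\to R$ given by $f_i(x)=x_i$ and $g_i(x)=\varphi(x)_i$
  satisfy
  \begin{equation}\label{eq:isometry}
    \sum_{i=1}^n w(f_i(x)) \;=\; \sum_{i=1}^n w(g_i(x))
    \quad\text{for all $x\in C$} \:.
  \end{equation}
  It suffices to show that any two lists of linear maps
  satisfying~\eqref{eq:isometry} agree up to order and right
  multiplication by units.  We use induction on $n$.  There is nothing
  to prove if $n=0$ or if all the maps are zero.

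  Otherwise choose, among all $2n$ maps, one whose kernel has the
  fewest elements.  By symmetry we may assume that it is $f_1$; note
  that $f_1\ne0$.  Each of the $2n$ kernels either equals $\ker f_1$
  or is not contained in it.  Multiply~\eqref{eq:isometry} by
  $\chi(f_1(x))$ and sum over $x\in C$.  By Lemma~\ref{lem:key}, each
  map with kernel $\ker f_1$ contributes the same nonzero number
  $\size{\ker f_1}\,S(f_1(C))$, and every other map contributes $0$.
  The left side is thus nonzero, so some $g_j$ has kernel $\ker f_1$.
  By Lemma~\ref{lem:key}(b) we have $g_j=f_1u$ with $u\in U$.  Now
  cancel the equal terms $w(f_1(x))$ and $w(g_j(x))$
  from~\eqref{eq:isometry} and apply the induction hypothesis.
\end{proof}

\begin{prop}\label{prop:nec}
  Let $w$ be a bi-invariant weight.  If $w$ has the Extension
  Property, then $S(I)\ne0$ for all nonzero right ideals $I$.
\end{prop}

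\begin{proof}
  Suppose that $S(I)=0$ for a right ideal $I\ne0$, and let $r\in R$.
  Since $w$ is left-invariant, Lemma~\ref{lem:key} applies over
  $\Rop$, that is, to right $R$-modules.  Take $M=I$, $f(x)=x$, and
  $g(x)=rx$.  As $\ker f=0$, one of the two cases of the lemma occurs,
  and in both cases $\sum_{x\in I}w(rx)\,\chi(x)=0$.
  Using~\eqref{eq:translate} with $v(x)=w(rx)$ and with $v=1$, we find
  \begin{equation}\label{eq:relation}
    \sum_{dR\le I} w(rd)\,\mu(0,dR)=0 \quad\text{for all $r\in R$} \:,
    \qquad \sum_{dR\le I}\mu(0,dR)=0 \:.
  \end{equation}

  Fix a generator $d$ of each principal right ideal in $I$.  Form two
  vectors $c_+$ and $c_-$, each starting with an entry $1$, by
  appending $\size{\mu(0,dR)}$ copies of $d$ to $c_+$ if $\mu(0,dR)>0$
  and to $c_-$ if $\mu(0,dR)<0$.  By~\eqref{eq:relation} the two
  vectors have the same length, and $w(rc_+)=w(rc_-)$ for all
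  $r\in R$.  Because of the first entries, $rc_+\mapsto rc_-$ is well
  defined and injective, so it is an injective $w$-isometry on the
  code $Rc_+$.  Since $\mu(0,0)=1$, the vector $c_+$ has a zero entry
  while $c_-$ has none.  Hence no monomial transformation maps $c_+$
  to $c_-$, and the Extension Property fails.
\end{proof}

Applied to $R$ and to $\Rop$, the two propositions give the following
characterization.

\begin{theorem}\label{thm:cycle}
  For a bi-invariant weight $w$ on a finite Frobenius ring $R$ the
  following are equivalent:
  \begin{enumerate}[\upshape(i)]
  \item $S(I)\ne0$ for all nonzero left ideals $I$ of $R$;
  \item $w$ has the Extension Property over $R$;
  \item $S(I)\ne0$ for all nonzero right ideals $I$ of $R$;
  \item $w$ has the Extension Property over $\Rop$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Propositions~\ref{prop:suff} and~\ref{prop:nec} give
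  (i)$\,\Rightarrow\,$(ii)$\,\Rightarrow\,$(iii).  Passing to $\Rop$
  interchanges left and right ideals and leaves $S$ unchanged, so the
  same propositions give
  (iii)$\,\Rightarrow\,$(iv)$\,\Rightarrow\,$(i).
\end{proof}


\section{Bi-invariant Weights on Principal Ideal Rings}%
\label{sec:main}

It remains to write condition~(iii) in terms of the M\"obius function.

\begin{theorem}[Main Result]\label{maintheorem}
  A bi-invariant weight $w$ on a finite principal ideal ring $R$ has
  the Extension Property if and only if
  \begin{equation}\label{eq:condition}
    \sum_{dR\le aR} w(d)\,\mu(0,dR) \;\ne\; 0
    \quad\text{for all $aR\ne0$} \:.
  \end{equation}
\end{theorem}

\begin{proof}
  The ring is Frobenius, every right ideal has the form $aR$, and the
  sum in~\eqref{eq:condition} equals $S(aR)$ by~\eqref{eq:translate}.
  So the claim is the equivalence of (ii) and (iii) in
  Theorem~\ref{thm:cycle}.
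\end{proof}

Under the usual normalization $w(0)=0$ the term $dR=0$ drops out, and
for rational $w$ we have exactly \cite[Theorem~4.4]{ghmwz14}, whose
formula is derived under that normalization.  If $w(0)\ne0$, the term
must be kept, as a nonzero constant weight shows.

It is conjectured at the end of~\cite{ghmwz14} that the same criterion
is valid over all finite Frobenius rings.  Sufficiency was established
in \cite[Corollary~4.5]{gghwz19}, with the condition imposed on all
nonzero right ideals.  Theorem~\ref{thm:cycle} gives both directions.

\begin{cor}
  A bi-invariant weight on a finite Frobenius ring has the Extension
  Property if and only if it satisfies~\eqref{eq:condition}.
\end{cor}

\begin{proof}
  Put $N=\soc(R_R)$, so that $N$ meets every nonzero right ideal
  nontrivially.  For a right ideal $J\not\le N$, subtracting the
  relations~\eqref{eq:mu} for $J$ and for $J\cap N$ gives
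  $\sum_{K\le J,\,K\not\le N}\mu(0,K)=0$, whence $\mu(0,J)=0$ by
  induction on $\size{J}$.  By~\eqref{eq:translate} it follows that
  $S(I)=S(I\cap N)$ for every right ideal $I\ne0$.  The nonzero right
  ideal $I\cap N$ is a direct summand of the semisimple module $N$,
  which is cyclic by Fact~\ref{fact:frob}, so $I\cap N$ is principal.
  Thus~\eqref{eq:condition} is equivalent to condition~(iii) of
  Theorem~\ref{thm:cycle}.
\end{proof}

Whenever the criterion fails, the proof of Proposition~\ref{prop:nec}
exhibits an isometry that does not extend.  In the following examples
$w$ is bi-invariant and $w(0)=0$.

\begin{example}
  For $R=\Z_6$ the sums in~\eqref{eq:condition} are $-w(2)$, $-w(3)$,
  and $w(1)-w(2)-w(3)$.  If the last one vanishes, the isometry is
  $r\,(1,0,1)\mapsto r\,(1,2,3)$.
\end{example}

\begin{example}
  Let $R=\mathrm{Mat}_2(\F_q)$, and let $w_i$ be the weight of the
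  matrices of rank $i$.  The right ideals are $0$, $R$, and $q+1$
  minimal ones $d_0R,\dots,d_qR$, so that $\mu(0,d_iR)=-1$ and
  $\mu(0,R)=q$.  The sums in~\eqref{eq:condition} are $-w_1$ and
  $q\,w_2-(q+1)\,w_1$, in agreement with \cite[Example~4.7]{ghmwz14}.
  If the second one vanishes, the isometry is
  \[ r\,(1,0,1,\dots,1) \;\mapsto\; r\,(1,d_0,d_1,\dots,d_q) \:, \]
  between two codes of length $q+2$.
\end{example}


\section{A Proof of Lemma~\ref{lem:key}}\label{sec:proof}

\subsection*{Part (a)}

If $\ker g\not\subseteq\ker f$, then $f(\ker g)$ is a nonzero left
ideal, so the character $\chi\circ f$ is nontrivial on $\ker g$.  Each
coset $x+\ker g$ therefore contributes
\[ w(g(x))\,\chi(f(x))\sum_{k\in\ker g}\chi(f(k)) \;=\; 0 \]
to the sum.

\subsection*{Part (b)}

The existence of $u$ is a well-known property of Frobenius rings; we
include the argument.  The characters $y\mapsto\chi(yr)$ with $r\in R$
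are pairwise distinct, because $\chi$ is nontrivial on $R(r-r')$ for
$r\ne r'$.  Hence they are all the characters of $(R,+)$.

Since $\ker f=\ker g$, the rule $f(x)\mapsto\chi(g(x))$ defines a
character of $f(M)$.  Extending it to $R$, we find $r\in R$ with
$\chi(g(x))=\chi(f(x)r)$ for all $x\in M$.  Then $\chi$ is trivial on
the left ideal $\{\,g(x)-f(x)r \mid x\in M\,\}$, so $g=fr$.  In the
same way $f=gs$ for some $s\in R$.  Thus $f$ and $g$ generate the same
submodule of the right $R$-module $\Hom_R(M,R)$, and
Fact~\ref{fact:bass} gives $g=fu$ with $u\in U$.

Now $w(g(x))=w(f(x))$ by right invariance.  As $f$ takes each value in
$f(M)$ exactly $\size{\ker f}$ times, the sum equals
$\size{\ker f}\,S(f(M))$. \qed


\end{document}
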